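\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}

\begin{document}

\title{Linear-Time Polar Codes for Broadcast Channels\\ with Near-Optimal Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polarization-based codes with linear encoding and decoding time are constructed for discrete memoryless broadcast channels. Alphabets are arbitrary and no degradedness is assumed. At block length $n$ and gap $\delta$ to the target rates, the encoder and the decoders use at most $Kn$ operations, where $K$ depends on neither $n$ nor $\delta$. For the $m$-user binning region, which contains the capacity region of every deterministic broadcast channel, the error probability is at most $2\exp(-n\delta^{2+o(1)})$. The exponent $2$ cannot be lowered in general, by codes of any complexity. For two users, the same bound holds on Marton's full region with a common message, apart from one tied configuration of the superposition layer in which we obtain the exponent $3$. Even for a single user, the best earlier codes with exponent $2+o(1)$ required $\mathcal{O}(n\log n)$ operations, or $\mathcal{O}(n\log\log n)$ operations with a much larger error probability.
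\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{over's} broadcast problem asks how one transmitter can serve several receivers over a discrete memoryless broadcast channel (DM-BC)~\cite{cover}. The standard achievable region is that of Marton~\cite{marton}, which combines superposition with binning. It is the capacity region for many classes of channels~\cite{egk}, although not for all~\cite{hll}. Goela, Abbe, and Gastpar~\cite{gag} gave polar codes for deterministic DM-BCs, for superposition, and for binning. Their codes have complexity $\mathcal{O}(n\log n)$ and error probability $\mathcal{O}(2^{-n^\beta})$ with $\beta<\frac12$. They require binary variables and, on noisy channels, a degradedness condition that aligns the polarized indices. Here we ask how small the complexity, the error probability, and the gap to the target rates can be made at the same time.

\subsection{Overview of Contributions}

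\begin{itemize}
\item For $m$ users, every point of the binning region is approached within $\delta$ in linear time, with error probability $2\exp(-n\delta^{2+o(1)})$ (Theorem~\ref{thm:bin}). This covers deterministic DM-BCs and the binning theorem of~\cite{gag}. Both the running time and the exponent $2$ are optimal.
\item For two users, all of Marton's region with a common message is achieved in linear time (Theorem~\ref{thm:marton}). The exponent is again $2$, in particular throughout the superposition theorem of~\cite{gag}. The exception is a tie between the receivers, for which we prove the exponent $3$.
\item Both theorems rest on two linear-time primitives, for compression and for shaping with side information (Propositions~\ref{prop:comp} and~\ref{prop:shape}). The primitives are joined through blocks of geometrically decreasing length, so their indices never need to be aligned.
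\end{itemize}

\subsection{Relation to Prior Work}

\subsubsection{Broadcast Channels}
Mondelli, Hassani, Sason, and Urbanke~\cite{mhsu} removed the degradedness conditions of~\cite{gag} and reached Marton's region, with the same complexity and error decay. They use the chaining method of~\cite{hu}. A chain of $k$ equal blocks loses a rate of order $1/k$. Even if each block has a gap of order the inverse square root of its length, this accounting gives a total gap of order $n^{-1/3}$.

\subsubsection{Gap to Capacity}
Polar codes~\cite{arikan} have block length polynomial in $1/\delta$~\cite{gx}. Large kernels bring the degree arbitrarily close to $2$, first for erasure channels~\cite{fhmv} and then for binary symmetric-output channels~\cite{gry}. The closest work to ours is by Wang and Duursma~\cite{wd}. For every single-user channel and all $\pi+2\rho<1$, they obtain gap $n^{-\rho}$ and error probability $\exp(-n^\pi)$ in time $\mathcal{O}(n\log n)$. Pruning~\cite{wdprune,wang} lowers the time to $\mathcal{O}(n\log\log n)$, with error probability $\exp(-(\log n)^{\tau})$ for constant $\tau$. The abstract of~\cite{wang} announces an extension to broadcast channels, and its introduction leaves that extension to future research.

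\subsubsection{Linear-Time Codes}
At a fixed rate, concatenated codes run in linear time with exponentially small error~\cite{gi,wl}. Their inner codes are decoded exhaustively, at a cost in time or table size exponential in $1/\delta$. Complexity per symbol that stays bounded as $\delta\to0$ is known for the erasure channel~\cite{psu}. We know of no earlier result combining bounded complexity per symbol with polynomial block length on general channels, even for one user.

\subsubsection{Ideas Used Here}
Our kernel lemma adapts the random-kernel analysis of~\cite{gry,wd} to a logarithmic potential. Pruning is from~\cite{wdprune}, and shaping by successive sampling is from~\cite{hy,gag}. Protecting each synthetic channel by its own outer code is generalized concatenation~\cite{bz}, and our outer codes are expander codes~\cite{ss}. Tabulating blocks of logarithmic length is the ``Four Russians'' method~\cite{four}. Carrying the syndrome of one block inside the next is the bootstrap of B\"ocherer and Mathar~\cite{bm}; see also~\cite{mhu}. Geometrically shrinking layers of check bits appear in~\cite{spielman}.

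\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, $V_{\mathcal S}=(V_i)_{i\in\mathcal S}$, and $U^j=(U_1,\dots,U_j)$. Logarithms are to base $2$, and $h$ is the binary entropy function. All alphabets are finite. For small $\delta>0$ let
\[
\alpha(\delta)\triangleq\frac{\log\log\log(1/\delta)}{\log\log(1/\delta)},
\]
which tends to $0$ with $\delta$. Implied constants depend only on the fixed distributions and target rates.

\section{Model}

\begin{definition}[Broadcast Code]
A DM-BC is a transition law $P_{Y_1\cdots Y_m|X}$. The messages $W_0,\dots,W_m$ are independent uniform bit strings, and the rate of a message is its length divided by $n$. A deterministic encoder maps the messages to $X^n$. A deterministic decoder at receiver $i$ estimates $(W_0,W_i)$ from $Y_i^n$. The probability that some receiver errs is $P_e$. When there is no common message $W_0$, we set $R_0=0$.
\end{definition}

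\begin{definition}[Complexity]
Complexity is the worst-case number of operations on a random-access machine. A bit operation, a memory access, and an arithmetic operation or comparison on real numbers each count as one, as is customary for polar codes. The description of the code is stored in advance.
\end{definition}

\begin{definition}[Linear-Time Achievability]\label{def:lin}
A rate vector $\vec R$ is \emph{linear-time achievable with exponent $\mu$} if there are constants $K,\delta_0>0$ with the following property. For every $\delta\in(0,\delta_0)$ and every $n$, some code of length $n$ has rates at least $R_i-\delta$ and
\begin{equation}\label{eq:goal}
P_e\le 2\exp\bigl(-n\,\delta^{\mu+K\alpha(\delta)}\bigr),
\end{equation}
and its encoder and decoders use at most $Kn$ operations each.
\end{definition}

For fixed $\delta$, the bound \eqref{eq:goal} decays exponentially in $n$. For fixed $P_e$, it gives a gap of $n^{-1/\mu+o(1)}$. In between, it gives gap $n^{-\rho}$ and $P_e\le\exp(-n^\pi)$ for large $n$ whenever $\pi,\rho>0$ and $\pi+\mu\rho<1$.

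\section{Deterministic Broadcast Channels and $m$-User Binning}

\subsection{Achievable Region}

Let $(Q,V_1,\dots,V_m)-X-(Y_1,\dots,Y_m)$ be a Markov chain, where $Q$ is a time-sharing variable. The binning region is given by
\begin{equation}\label{eq:bin}
\sum_{i\in\mathcal S}R_i\le H(V_{\mathcal S}|Q)-\sum_{i\in\mathcal S}H(V_i|Q,Y_i)\qquad\text{for all }\mathcal S\subseteq[m].
\end{equation}

\subsection{Main Result}

\begin{theorem}[Linear-Time Binning Code]\label{thm:bin}
For any DM-BC and any such auxiliaries, all rates $R_1,\dots,R_m>0$ satisfying \eqref{eq:bin} are linear-time achievable with exponent $2$.
\end{theorem}

\begin{remark}
A receiver of rate zero can be dropped. For a deterministic DM-BC, the choice $V_i=Y_i$ gives the whole capacity region~\cite{egk}. For $m=2$ and constant $Q$, the region is the pentagon $R_i\le I(V_i;Y_i)$, $R_1+R_2\le I(V_1;Y_1)+I(V_2;Y_2)-I(V_1;V_2)$. For $m=1$, the choice $V_1=X$ gives the capacity of any discrete memoryless channel.
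\end{remark}

\begin{remark}
The exponent $2$ is the best possible for the theorem. Consider a single-user channel of positive dispersion, and let $\delta_n\to0$ with $n\delta_n^2\to\infty$. Any codes with rates within $\delta_n$ of capacity have $P_e\ge\exp(-\mathcal{O}(n\delta_n^2))$~\cite{aw,pv}.
\end{remark}

\section{Overview of the Polarization Method}\label{sec:polar}

From now on $\eps>0$ is sufficiently small and $n\ge\eps^{-2}$. The symbol $\Gamma$ denotes a quantity that is at most $\eps^{-\mathcal{O}(\alpha(\eps))}$ and may change from line to line. It absorbs constants and powers of $\log(1/\eps)$.

\subsection{Polar Transform}

A \emph{binary source} is a pair $W=(X,Y)$ with $X\in\{0,1\}$. Define
\[
H(W)\triangleq H(X|Y),\qquad \theta(W)\triangleq\min\{H(W),1-H(W)\},\qquad \psi(W)\triangleq\frac1{\log(1/\theta(W))}\in[0,1],
\]
with $\psi=0$ when $\theta=0$. A \emph{kernel} of size $\ell$ is an invertible $\ell\times\ell$ matrix $G$ over $\mathbb F_2$. Take $\ell$ independent copies of $W$ and put $U^\ell=X^\ell G$. The \emph{children} of $W$ are the sources $W_j=(U_j,(U^{j-1},Y^\ell))$ for $j\in[\ell]$. By the chain rule, their entropies average to $H(W)$.

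\begin{lemma}[Kernels]\label{lem:kernel}
There is an absolute constant $A\ge1$ such that, for every binary source $W$ and every $\ell\ge2$:
\begin{enumerate}
\item[(a)] some kernel of size $\ell$ satisfies $\frac1\ell\sum_j\psi(W_j)\le A\frac{\log\ell}{\sqrt\ell}\,\psi(W)$;
\item[(b)] some kernel of size $\ell$ satisfies $\frac1\ell\sum_j\psi(W_j)^{1/4}\le A\ell^{-1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:kernel}.\end{proof}

\subsection{Rate of Polarization}

Fix a binary source $W$ with side-information alphabet $\mathcal Y$. Let $k=\lfloor\log(1/\eps)/\log(2|\mathcal Y|)\rfloor$, and let $T$ be the least integer with $T!\ge\eps^{-2}$. We grow a tree of sources rooted at $W$.
\begin{itemize}
\item The root is split by a kernel of size $k$ from Lemma~\ref{lem:kernel}(b).
\item A node $v$ at depth $t\ge1$ is \emph{low} if $H(v)\le\eps^4$, \emph{high} if $H(v)\ge1-\eps^4$, and \emph{active} otherwise.
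\item An active node at depth $t<T$ is split by its own kernel of size $t+1$ from Lemma~\ref{lem:kernel}(a). All other nodes below the root are leaves.
\end{itemize}
A node $v$ at depth $t\ge1$ is built from $L_v=k\,t!$ copies of $W$, and we give it \emph{weight} $1/L_v$. Let $\nu_t$ be the total weight of the active nodes at depth $t$.

\begin{proposition}[Rate of Polarization]\label{prop:tree}
The tree has the following properties.
\begin{enumerate}
\item[(i)] It has at most $\eps^{-3}$ leaves, and $\sum_{v\text{ leaf}}L_v^{-1/2}\le\Gamma$.
\item[(ii)] The high leaves have total weight at least $H(W)-\Gamma\eps$. The low leaves have total weight at least $1-H(W)-\Gamma\eps$.
\item[(iii)] $\sum_{t\ge1}4^t\nu_t=\mathcal{O}(1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\Lambda_t=\prod_{s=2}^t(A\log s/\sqrt s)$ and $\psi_*=1/(4\log(1/\eps))$. Every active node has $\psi>\psi_*$. Apply Lemma~\ref{lem:kernel}(a) repeatedly below the $j$-th child $W_j$ of the root. The values of $\psi$ at its descendants of depth $t$, summed with weights $1/t!$, total at most $\Lambda_t\psi(W_j)$. Markov's inequality gives
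\begin{equation}\label{eq:nu}
\nu_t\le\frac1k\sum_{j=1}^k\min\Bigl\{1,\frac{\Lambda_t\psi(W_j)}{\psi_*}\Bigr\}.
\end{equation}
By $\min\{1,x\}\le x^{1/4}$ and the choice of the root kernel, $\nu_t\le A(\Lambda_t/(k\psi_*))^{1/4}=\mathcal{O}(\Lambda_t^{1/4})$. Since $\Lambda_{t+1}/\Lambda_t\to0$, this proves (iii).

Stirling's formula gives $T=\mathcal{O}(\log(1/\eps)/\log\log(1/\eps))$, so $(A\log T)^T\le\Gamma$. Hence \eqref{eq:nu} also yields
\[
\nu_t\le\Lambda_t/\psi_*\le\Gamma/\sqrt{t!}\qquad(1\le t\le T).
\]
There are $\nu_t\,k(t+1)!$ nodes at depth $t+1\le T$. They contribute at most $\nu_t\sqrt{k(t+1)!}\le\Gamma$ to the sum in (i), and depth $1$ contributes at most $\sqrt k$. Summing over the depths bounds that sum by $\Gamma$. The number of leaves is at most $k\,T!\le kT\eps^{-2}\le\eps^{-3}$.

Finally, the weights of the leaves sum to $1$, and the weighted average of their entropies is $H(W)$. The leaves that are neither low nor high have weight $\nu_T\le\Gamma\eps$. This gives (ii).
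\end{proof}

\subsection{Successive Evaluation}\label{sec:sweep}

The tree acts on bit strings of any length $N$. An internal node with a kernel $G$ of size $\ell$ cuts its string into groups of $\ell$ bits and multiplies each group by $G$. It passes the $j$-th output of every group to its $j$-th child. The fewer than $\ell$ ungrouped bits stay at the node. Thus $x^N$ is mapped bijectively to $N$ bits held by the nodes, and a leaf $v$ holds $N_v=\lfloor N/L_v\rfloor$ of them. Since $x-\lfloor x\rfloor\le\sqrt x$, Proposition~\ref{prop:tree}(i) shows that every set $\mathcal L$ of leaves satisfies
\begin{equation}\label{eq:round}
\sum_{v\in\mathcal L}N_v\ge N\sum_{v\in\mathcal L}\frac1{L_v}-\Gamma\sqrt N.
\end{equation}

A \emph{sweep} is the usual successive cancellation pass. A node receives one probability for each of its positions and returns one bit for each. The root receives the probabilities $P_{X|Y}(1|y_i)$. An internal node treats its children in order. For child $j$, it computes in each group the conditional probability that $U_j=1$ given the bits returned by the earlier children, under the product law specified by its own inputs. It uses $\frac12$ if the condition has probability zero. After the last child it applies $G^{-1}$ to each group. The bits at the leaves and at ungrouped positions are supplied by a rule specified below.

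Suppose that $(X^N,Y^N)$ is i.i.d.\ and that all earlier returned bits equal the true ones. Then the probabilities received by a node $v$ are the posteriors of $N_v$ independent copies of the source $v$, because its positions depend on disjoint sets of coordinates.

\begin{lemma}[Complexity]\label{lem:time}
The transform and the sweep take $\mathcal{O}(N)$ operations, not counting the rule at the leaves.
\end{lemma}
\begin{proof}
For the root we store a decision tree that reads $y^k$ and then $u^k$, one symbol at a time. Each prefix stores the conditional probability of the next bit, and each complete word stores $u^kG^{-1}$. This table has $\mathcal{O}((2|\mathcal Y|)^k)=\mathcal{O}(1/\eps)=\mathcal{O}(\sqrt n)$ entries. A second decision tree stores the map $x^k\mapsto x^kG$. The root therefore costs $\mathcal{O}(1)$ per position.

Nodes without positions are skipped. An internal node at depth $t\ge1$ costs $\mathcal{O}(4^t)$ per position, by enumerating the $2^{t+1}$ words of each group. The internal nodes at that depth have at most $N\nu_t$ positions in all. Proposition~\ref{prop:tree}(iii) completes the proof.
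\end{proof}

\subsection{Compression and Shaping}

The leaves are polarized only to accuracy $\eps^4$. Exponential reliability comes from an outer code at each leaf.

\begin{lemma}[Syndromes]\label{lem:syn}
For all integers $N,\tau\ge1$ there is a map $\sigma$ from $\{0,1\}^N$ to strings of a fixed length $\mathcal{O}(\sqrt{N\tau})$ such that $x$ can be recovered from $\sigma(x)$ and any word within Hamming distance $\tau$ of $x$. The map and the decoder take $\mathcal{O}(N)$ operations. All constants are absolute.
\end{lemma}
\begin{proof}See Appendix~\ref{app:syn}.\end{proof}

We always take $\tau=\lceil3n\eps^2\rceil$ and $N\le n$. By Proposition~\ref{prop:tree}(i), the syndromes of all the leaves have total length at most
\begin{equation}\label{eq:synlen}
\sum_{v\text{ leaf}}\mathcal{O}\bigl(\sqrt{\tau N/L_v}\bigr)\le\Gamma\eps\sqrt{Nn}.
\end{equation}
If $Z$ is binomial with at most $n$ trials and success probability at most $\eps^2$, then
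\begin{equation}\label{eq:chern}
\Pp\{Z>\tau\}\le e^{-\tau}\,\E e^{Z}\le e^{-\tau+(e-1)n\eps^2}\le e^{-n\eps^2}.
\end{equation}
We also note that $N\eps$ and $\sqrt N$ are both at most $\eps\sqrt{Nn}$.

\begin{proposition}[Compression]\label{prop:comp}
Let $(V^N,Y^N)$ be i.i.d.\ with a fixed law, where $N\le n$. There is a map $c(V^N)$ of fixed length at most $NH(V|Y)+\Gamma\eps\sqrt{Nn}$ from which $V^N$ can be recovered, given $Y^N$, except with probability $\eps^{-4}e^{-n\eps^2}$. The map and the decoder take $\mathcal{O}(N)$ operations.
\end{proposition}
\begin{proof}
Suppose first that $V$ is binary, and transform $V^N$ by the tree of $(V,Y)$. Output the syndrome of each low leaf, and output all other bits unchanged. The length bound follows from Proposition~\ref{prop:tree}(ii), \eqref{eq:round}, and \eqref{eq:synlen}.

The decoder runs a sweep. At a low leaf it takes the more likely value of each bit and corrects the resulting word by Lemma~\ref{lem:syn}. All other bits are given to it. With the true past supplied, the decisions at a low leaf $v$ err independently, each with probability at most $H(v)\le\eps^2$. The first error of the sweep requires more than $\tau$ such errors at some leaf. By \eqref{eq:chern}, this has probability at most $\eps^{-3}e^{-n\eps^2}$.

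For a general alphabet, write $V$ as a fixed number of bits. Treat these in turn, adding the earlier bits to the side information. Their conditional entropies sum to $H(V|Y)$.
\end{proof}

\begin{proposition}[Shaping]\label{prop:shape}
Fix a law for $(V,S)$, and let $N\le n$. There is a randomized encoder with the following properties. Its inputs are an i.i.d.\ sequence $S^N$ and an independent uniform string $w$ of fixed length at least $NH(V|S)-\Gamma\eps\sqrt{Nn}$. Its outputs are $V^N$ and a \emph{patch} of fixed length at most $\Gamma\eps\sqrt{Nn}$.
\begin{enumerate}
\item[(i)] The pair $(V^N,S^N)$ is exactly i.i.d.\ with the given law.
\item[(ii)] The string $w$ can be recovered from $V^N$ and the patch alone, except with probability $\eps^{-4}e^{-n\eps^2}$.
\end{enumerate}
The encoder and the decoder take $\mathcal{O}(N)$ operations.
\end{proposition}
\begin{proof}
As before, it suffices to treat binary $V$, with failure probability $\eps^{-3}e^{-n\eps^2}$. Assign one bit of $w$ to each position of each high leaf in the tree of $(V,S)$. The length of $w$ is as claimed by Proposition~\ref{prop:tree}(ii) and \eqref{eq:round}.

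Run a sweep. At a position of a high leaf, with received probability $p$ and assigned bit $b$, draw a fresh uniform $\xi\in[0,1]$. Return $1$ if and only if $(1-b+\xi)/2<p$. The returned bit is Bernoulli$(p)$, and it differs from $b$ with probability $|p-\frac12|$. At all other leaf positions and at ungrouped positions, return a fresh Bernoulli$(p)$ bit. By induction from the leaves and the chain rule of probability, every node returns bits that, given its inputs and the past, are independent with the received probabilities. At the root this is (i).

The patch consists of the syndromes of the parts of $w$ assigned to the high leaves. Its length is bounded by \eqref{eq:synlen}. The decoder transforms $V^N$, which reproduces the returned bits, and then applies Lemma~\ref{lem:syn} at each high leaf $v$.

By (i), the probabilities $p$ received by $v$ are i.i.d.\ posteriors of the source $v$. Given these, the disagreements with $w$ are independent. Their number is therefore binomial with parameter
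\[
\E\bigl|p-\tfrac12\bigr|\le\sqrt{\E(1-h(p))}=\sqrt{1-H(v)}\le\eps^2 .
\]
Now \eqref{eq:chern} and a union bound over the leaves give (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:bin}}\label{sec:proofbin}

Shaping embeds data in a block. Compression produces a short description that lets a receiver read the block. We send that description inside a later and shorter block. The construction is stated generally enough to serve for Theorem~\ref{thm:marton} as well.

\subsection{Frames}

Data are carried in \emph{lanes} $0,\dots,m$. All receivers read lane $0$, and receiver $i$ also reads lane $i$.

\begin{definition}[Frame Scheme]
A frame scheme with \emph{capacities} $a_i\ge0$, \emph{trailer rates} $s_i\ge0$, and \emph{slack} $\Delta$ provides, for each $N\le n$, a randomized encoder and decoders, which may share randomness, such that:
\begin{itemize}
\item the encoder takes independent uniform strings $w_0,\dots,w_m$ of fixed lengths $|w_i|\ge Na_i-\Delta$;
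\item it outputs a channel input $X^N$ and \emph{trailers} $z_0,\dots,z_m$ of fixed lengths $|z_i|\le Ns_i+\Delta$;
\item receiver $i$ recovers $(w_0,w_i)$ from $(Y_i^N,z_0,z_i)$, except with probability $\eps^{-6}e^{-n\eps^2}$;
\item all parties use $\mathcal{O}(N+\Delta)$ operations.
\end{itemize}
\end{definition}

A fraction $f_i\in[0,1]$ of the traffic for receiver $i$ may be moved into lane $0$. For a vector $x=(x_0,\dots,x_m)$, the resulting lane loads are
\[
\tilde x_0\triangleq x_0+\sum_{i=1}^mf_ix_i,\qquad \tilde x_i\triangleq(1-f_i)x_i\quad(i\in[m]).
\]

\begin{lemma}[Geometric Chaining]\label{lem:chain}
Let the channel to every receiver have positive capacity. Fix $\mu\in\{2,3\}$ and vectors $a,s,f,\vec R$ such that every lane $i$ satisfies
\begin{equation}\label{eq:lane}
\tilde R_i+\tilde s_i\le a_i,\qquad\text{and either }\ \tilde s_i<a_i\ \text{ or }\ \tilde s_i=0 .
\end{equation}
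Suppose that for all small $\eps$ and all $n\ge\eps^{-2}$ there is a frame scheme with capacities $a$, trailer rates $s$, and slack $\Delta\le\Gamma\eps^{2/\mu}n$. Then $\vec R$ is linear-time achievable with exponent $\mu$.
\end{lemma}
\begin{proof}
We may increase the slack so that $\Delta\ge\eps n\ge1$.

\emph{Frame lengths.} By \eqref{eq:lane}, there is a constant $\lambda\in[\frac12,1)$ with $\tilde s_i\le\lambda a_i$ for all $i$. Let $B=\mathcal{O}(\log(1/\eps))$ be the least integer with $\lambda^{B-1}\le\eps$. Reserve $\lceil K_1B\Delta\rceil$ channel uses for a terminal phase, with $K_1$ chosen below. This is at most $n/2$ for small $\eps$. Let $n'$ be the number of remaining uses. We transmit $B$ frames, of lengths
\[
N_b=\lfloor n'(1-\lambda)\lambda^{b-1}\rfloor,\qquad b\in[B],
\]
and fill any unused positions arbitrarily. Then $\sum_bN_b=n-\mathcal{O}(B\Delta)$ and $N_B\le\eps n$.

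\emph{Trailers.} Consider a frame $b<B$. Assign $\lfloor N_bs_0\rfloor$ bits of $z_0$ to lane $0$. For $i\ge1$, assign $\lfloor f_iN_bs_i\rfloor$ bits of $z_i$ to lane $0$ and a further $\lfloor(1-f_i)N_bs_i\rfloor$ bits to lane $i$. Fewer bits are assigned if a trailer runs out. Lane $i$ is assigned at most
\[
N_b\tilde s_i\le\lambda N_ba_i\le N_{b+1}a_i+\mathcal{O}(1)
\]
bits. We write them into lane $i$ of frame $b+1$ as far as they fit. This leaves $\mathcal{O}(\Delta)$ trailer bits of frame $b$ unplaced. Together with the trailers of frame $B$, at most $K_2B\Delta$ bits are unplaced, where $K_2$ does not depend on $K_1$. All lengths are fixed, so every party knows the layout.

\emph{Messages.} Over all frames, the number of free positions in lane $i$ is at least
\[
(a_i-\tilde s_i)\sum_bN_b-B\Delta\ge n\tilde R_i-\mathcal{O}(B\Delta).
\]
Give lane $i\ge1$ to $W_i$. Share lane $0$ among $W_0,W_1,\dots,W_m$ in the proportions $R_0,f_1R_1,\dots,f_mR_m$. Each message $W_i$ then receives at least $nR_i-\mathcal{O}(B\Delta)$ positions.

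The frames are encoded in the order $1,\dots,B$, with independent randomness. Before encoding, we add a fresh shared uniform string modulo $2$ to the content of each lane. The inputs of each frame are therefore independent and uniform, as the frame scheme requires.

\emph{Terminal phase.} By Spielman's theorem~\cite{spielman}, there are binary codes of constant rate, encodable in linear time, that correct a constant fraction of errors in linear time. For each receiver, pad the unplaced bits to length $\lceil K_2B\Delta\rceil$ and encode them with such a code. Send the codeword in a separate time slot, using two input letters with different output laws at that receiver. Repeat each letter a constant number of times, so that the bit error probability is below half the correctable fraction. This takes $\mathcal{O}(B\Delta)$ channel uses, which determines $K_1$. It fails with probability $e^{-\Omega(\Delta)}\le e^{-n\eps^2}$.

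\emph{Decoding.} Receiver $i$ decodes the terminal phase and then the frames $B,B-1,\dots,1$. When it reaches frame $b$, it already has both trailers $z_0$ and $z_i$ of that frame. A union bound shows that the error probability is at most $\eps^{-7}e^{-n\eps^2}$. Some realization of all the shared and private randomness does at least as well, and we fix it as part of the code. The resulting deterministic code has
\begin{equation}\label{eq:eps}
\text{rates at least }R_i-\Gamma\eps^{2/\mu},\qquad P_e\le\eps^{-7}e^{-n\eps^2},
\end{equation}
and complexity $\mathcal{O}(n+B\Delta)=\mathcal{O}(n)$.

\emph{Choice of $\eps$.} Put $\eps=\delta^{\mu/2+K'\alpha(\delta)}$. As $\delta\to0$ we have $\alpha(\eps)/\alpha(\delta)\to1$. Hence $\Gamma\eps^{2/\mu}\le\delta$ for a large enough constant $K'$ and all small $\delta$. Let $K\ge2K'+1$ also bound the complexity per symbol, and put $E=n\delta^{\mu+K\alpha(\delta)}$.

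If $E<\ln2$, then \eqref{eq:goal} holds for any code, including one with a constant encoder. Otherwise, for small $\delta$,
\[
n\eps^2\ge\delta^{-\alpha(\delta)}E\ge\max\{2E,\ 14\ln(1/\eps)\}.
\]
In particular $n\ge\eps^{-2}$, and \eqref{eq:eps} gives $P_e\le e^{-n\eps^2/2}\le e^{-E}$.
\end{proof}

\subsection{Broadcast Encoding and Decoding}\label{sec:binframe}

For a permutation $\pi$ of $[m]$, define the vector $a^\pi$ by
\[
a^\pi_{\pi(j)}=H(V_{\pi(j)}|Q,V_{\pi(1)},\dots,V_{\pi(j-1)}).
\]
Put $s_i=H(V_i|Q,Y_i)$. By \eqref{eq:bin}, the vector $(R_i+s_i)_{i\in[m]}$ lies in the polymatroid with rank function $\mathcal S\mapsto H(V_{\mathcal S}|Q)$. Every point of a polymatroid is dominated by a convex combination of its greedy vertices~\cite{edmonds}, which here are the $a^\pi$. So $R_i+s_i\le a_i$ for some convex combination $a=\sum_\pi\omega_\pi a^\pi$. Set $a_0=s_0=0$ and $f_i=0$. Then \eqref{eq:lane} holds, because $R_i>0$. Each receiver has positive capacity, because $0<R_i\le I(V_i;Y_i|Q)$.

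A frame of length $N$ is formed as follows.
\begin{enumerate}
\item Draw $Q^N$ i.i.d.\ from shared randomness. Cut the frame into $m!$ segments, with lengths within $1$ of $\omega_\pi N$.
\item In segment $\pi$, generate $V_{\pi(1)},\dots,V_{\pi(m)}$ in this order by Proposition~\ref{prop:shape}. The side information is $Q$ together with the variables already generated. The string embedded in $V_i$ is a part of $w_i$.
\item Draw $X^N$ symbol by symbol from $P_{X|QV_1\cdots V_m}$.
\item Let $z_i$ consist of the patches for $V_i$ and the compression of $V_i^N$ for the side information $(Q^N,Y_i^N)$.
\end{enumerate}
By Proposition~\ref{prop:shape}(i), all variables of the frame, including the channel outputs, are exactly i.i.d.\ with the prescribed law. Receiver $i$ recovers $V_i^N$ by Proposition~\ref{prop:comp} and then $w_i$ by Proposition~\ref{prop:shape}(ii). This is a frame scheme with slack $\Gamma\eps n$. Lemma~\ref{lem:chain} with $\mu=2$ proves Theorem~\ref{thm:bin}.\hfill$\square$

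\section{Noisy Broadcast Channels: Superposition and Marton's Coding Scheme}

\subsection{Marton's Inner Bound}

Let $m=2$, and let $(V_0,V_1,V_2)-X-(Y_1,Y_2)$ be a Markov chain. Both receivers decode the cloud center $V_0$. Put $I_{\min}=\min_iI(V_0;Y_i)$. Marton's region with a common message~\cite{marton,mhsu} is the union, over all such auxiliaries, of the nonnegative triples satisfying
\begin{align}
R_0&\le I_{\min},\label{eq:m0}\\
R_0+R_i&\le I(V_0,V_i;Y_i),\qquad i=1,2,\label{eq:mi}\\
R_0+R_1+R_2&\le I_{\min}+I(V_1;Y_1|V_0)+I(V_2;Y_2|V_0)-I(V_1;V_2|V_0).\label{eq:ms}
\end{align}

\begin{definition}[Tie]
A choice of auxiliaries and rates is \emph{tied} if all of the following hold:
\begin{itemize}
\item $0<I(V_0;Y_1)=I(V_0;Y_2)<H(V_0)$;
\item \eqref{eq:ms} is an equality;
\item neither of $P_{Y_1|V_0}$ and $P_{Y_2|V_0}$ is a stochastically degraded version of the other.
\end{itemize}
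\end{definition}

\subsection{Main Result}

\begin{theorem}[Linear-Time Marton Code]\label{thm:marton}
Consider any two-user DM-BC, with auxiliaries and rates satisfying \eqref{eq:m0}--\eqref{eq:ms}. Suppose that for each $i\in\{1,2\}$, either $R_i>0$, or $V_i$ is constant and $R_0>0$. Then $(R_0,R_1,R_2)$ is linear-time achievable with exponent $2$ if the choice is not tied, and with exponent $3$ if it is tied.
\end{theorem}

\begin{remark}
The condition on zero rates loses no point of the region.
\begin{itemize}
\item If $R_0=R_i=0$, drop receiver $i$ and use Theorem~\ref{thm:bin}.
\item If $R_0>0$ and $R_1=R_2=0$, take $V_0=X$ with $V_1$ and $V_2$ constant.
\item If only $R_1$ is zero, replace $(V_0,V_1,V_2)$ by $((V_0,V_1),\text{constant},X)$. The constraints remain valid by data processing and the bound $I(V_2;Y_2|V_0)-I(V_1;V_2|V_0)\le I(X;Y_2|V_0,V_1)$. The case where only $R_2$ is zero is symmetric.
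\end{itemize}
\end{remark}

\begin{remark}
Superposition coding is the case $V_1=X$ with $V_2$ constant. The degradedness hypothesis of~\cite{gag} excludes a tie, so their rates are achieved with exponent $2$. The theorem also applies when a fixed number of channel uses is regarded as one letter. This can give rates outside the single-letter region~\cite{hll}.
\end{remark}

\begin{example}
Send only a common message over a BSC($p$) with $0<p<\frac12$ and a BEC($q$) with $0<q<1$. Take $V_0=X$ uniform. The capacity $\min\{1-h(p),1-q\}$ is achieved with exponent $2$ when $q\ne h(p)$. The case $q=h(p)$ is tied.
\end{example}

\section{Proof of Theorem~\ref{thm:marton}}

Put $g_i=H(V_0|Y_i)$, and number the receivers so that $g_1\ge g_2$. If $g_2=H(V_0)$, then $I(V_0;Y_1)=I(V_0;Y_2)=0$. In that case $R_0=0$, and \eqref{eq:mi}--\eqref{eq:ms} reduce to \eqref{eq:bin} with $Q=V_0$, so Theorem~\ref{thm:bin} applies. We assume from now on that $g_2<H(V_0)$.

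\subsection{Describing the Cloud Center to Both Receivers}

Separate descriptions of $V_0^N$ for the two receivers would waste rate. The next lemma lets them share a part of rate $g$.

\begin{lemma}\label{lem:two}
Fix $0\le g\le g_2$, and let $(V_0^N,Y_1^N,Y_2^N)$ be i.i.d.\ with $N\le n$. There are strings $\zeta_0,\zeta_1,\zeta_2$, computed from $V_0^N$, of fixed lengths
\[
|\zeta_0|\le Ng+\Delta,\qquad|\zeta_i|\le N(g_i-g)+\Delta\quad(i=1,2),
\]
such that receiver $i$ recovers $V_0^N$ from $(Y_i^N,\zeta_0,\zeta_i)$, except with probability $\eps^{-5}e^{-n\eps^2}$. All parties use $\mathcal{O}(N+\Delta)$ operations, and $\Delta\le\Gamma\eps^{2/3}n$. Moreover, $\Delta\le\Gamma\eps n$ if $g=0$, if $g<g_1$, or if one of the channels $P_{Y_i|V_0}$ is a degraded version of the other.
\end{lemma}
\begin{proof}
Let $c_i$ be the map of Proposition~\ref{prop:comp} for $(V_0,Y_i)$. If $g=0$, take $\zeta_i=c_i(V_0^N)$ and leave $\zeta_0$ empty. If $g=g_1=g_2$ and one channel is degraded, let $\zeta_0$ be the compression for the degraded receiver, and leave $\zeta_1,\zeta_2$ empty. The other receiver simulates the degraded output with private randomness.

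In the remaining cases choose $\gamma$ and $\kappa$ as follows.
\begin{itemize}
\item If $g<g_1$, let $\gamma=\max\{g/g_1,\frac12\}$, and let $\kappa=\mathcal{O}(\log(1/\eps))$ be the least integer with $\gamma^{\kappa-1}\le\eps$.
\item If $g=g_1$, let $\gamma=1$ and $\kappa=\lceil\eps^{-2/3}\rceil$.
\end{itemize}
Cut $V_0^N$ into $\kappa$ pieces, with lengths $M_j$ within $1$ of $N\gamma^{j-1}/\sum_{r=1}^{\kappa}\gamma^{r-1}$. Let $c_{i,j}$ be the compression of piece $j$ for receiver $i$, padded to length $\lceil g_iM_j+\Gamma\eps\sqrt{M_jn}\rceil$. For $j<\kappa$ put
\[
q_j=\lfloor\min\{gM_j,\ g_1M_{j+1}\}\rfloor=gM_j-\mathcal{O}(1),
\]
where the second equality holds because $\gamma g_1\ge g$. Both $c_{2,j}$ and $c_{1,j+1}$ have at least $q_j$ bits. Add their first $q_j$ bits modulo $2$, and place the sum in $\zeta_0$. Place all remaining bits of the strings $c_{i,j}$ in $\zeta_i$.

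Receiver $1$ has all of $c_{1,1}$. After decoding piece $j$, it computes $c_{2,j}$ and thereby obtains all of $c_{1,j+1}$. Receiver $2$ has all of $c_{2,\kappa}$ and works in the opposite direction. A union bound over the $\kappa\le1/\eps$ pieces gives the error probability.

We have $|\zeta_0|=\sum_jq_j=g(N-M_\kappa)-\mathcal{O}(\kappa)\le gN$. By the Cauchy--Schwarz inequality,
\[
|\zeta_i|=\sum_j|c_{i,j}|-|\zeta_0|\le N(g_i-g)+gM_\kappa+\mathcal{O}(\kappa)+\Gamma\eps n\sqrt\kappa .
\]
If $g<g_1$, then $M_\kappa\le\eps n+1$, and the last three terms total at most $\Gamma\eps n$. If $g=g_1$, then $M_\kappa\le\eps^{2/3}n+1$ and $\kappa\le\eps n$, and they total at most $\Gamma\eps^{2/3}n$.
\end{proof}

\subsection{Rate Allocation}

If $g_1=g_2>0$ and \eqref{eq:ms} is strict, choose $g\in[0,g_2)$ with $g_2-g$ no larger than the difference between the two sides of \eqref{eq:ms}. Otherwise take $g=g_2$. With this choice, Lemma~\ref{lem:two} has $\Delta\le\Gamma\eps n$ whenever there is no tie. Define
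\[
a_0=H(V_0),\qquad s_0=g,\qquad s_i=g_i-g+H(V_i|V_0,Y_i),\qquad d_i=R_i+s_i\quad(i=1,2).
\]
Let $a_*=H(V_0)-R_0-g$ be the room left in lane $0$. It is nonnegative by \eqref{eq:m0}. Expanding the mutual informations in \eqref{eq:mi} gives
\[
d_i\le a_*+H(V_i|V_0),\qquad i=1,2.
\]
Likewise, \eqref{eq:ms} with its right side lowered by $g_2-g$ is equivalent to
\[
d_1+d_2\le a_*+H(V_1,V_2|V_0).
\]
Thus $(d_1,d_2)$ is dominated by a convex combination, with weights $\omega$ and $1-\omega$, of the two corner points
\[
\bigl(a_*+H(V_1|V_0),\ H(V_2|V_0,V_1)\bigr)\quad\text{and}\quad\bigl(H(V_1|V_0,V_2),\ a_*+H(V_2|V_0)\bigr).
\]
Write this combination as $(a_1+\omega a_*,\ a_2+(1-\omega)a_*)$. Then $(a_1,a_2)$ is a convex combination of the two vectors $a^\pi$ of Section~\ref{sec:binframe}, with $Q=V_0$. Choose $f_i\in[0,1]$ so that $f_id_i=\max\{d_i-a_i,0\}$. We obtain $(1-f_i)d_i\le a_i$ and $f_1d_1+f_2d_2\le a_*$. This is the first condition of \eqref{eq:lane} in all three lanes.

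We check the second condition of \eqref{eq:lane}.
\begin{itemize}
\item Lane $i\in\{1,2\}$. If $R_i>0$, then either $f_i=1$ and $\tilde s_i=0$, or $\tilde R_i>0$ and $\tilde s_i<a_i$. If $V_i$ is constant, then $a_i=0$, which forces $\tilde s_i=0$.
\item Lane $0$. If $\tilde R_0>0$, then $\tilde s_0<a_0$. Otherwise $R_0=0$, so $R_1,R_2>0$ by hypothesis, and hence $f_1=f_2=0$. Then $\tilde s_0=g\le g_2<a_0$.
\end{itemize}
Both receivers have positive capacity, since $0<R_0+R_i\le I(X;Y_i)$.

\subsection{Broadcast Encoding and Decoding}

To form a frame, embed $w_0$ in $V_0^N$ by Proposition~\ref{prop:shape}, with no side information. Then generate $V_1^N$, $V_2^N$, and $X^N$ as in Section~\ref{sec:binframe}, with $V_0^N$ in place of $Q^N$. All variables of the frame are exactly i.i.d. The trailer $z_0$ consists of $\zeta_0$ and the patch for $V_0$. The trailer $z_i$ consists of $\zeta_i$, the patches for $V_i$, and the compression of $V_i^N$ for the side information $(V_0^N,Y_i^N)$.

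Receiver $i$ recovers $V_0^N$ by Lemma~\ref{lem:two}, then $V_i^N$ by Proposition~\ref{prop:comp}, and then $(w_0,w_i)$ by Proposition~\ref{prop:shape}(ii). This is a frame scheme with capacities $a$ and trailer rates $s$. Its slack is at most $\Gamma\eps n$ without a tie and at most $\Gamma\eps^{2/3}n$ with one. Lemma~\ref{lem:chain} proves Theorem~\ref{thm:marton}.\hfill$\square$

\section{Conclusion}

Marton's region and the $m$-user binning region can be approached with a bounded number of operations per symbol and a block length polynomial in the gap. Outside the tied case, the block length $\delta^{-2-o(1)}$ has the same exponent as for random codes.

Three questions remain open here. First, we neither prove the exponent $2$ in the tied case nor show that it is impossible in linear time. The loss arises only in Lemma~\ref{lem:two}, where a tie forces pieces of equal length. Second, we do not remove the term $K\alpha(\delta)$, and so we do not reach the second-order rates of optimal codes. Third, the kernels, graphs, and fixed random strings are shown to exist by averaging, and no efficient deterministic construction of them is claimed.

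\appendices

\section{Polar Coding Lemmas: Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

Write $H,\theta,\psi$ for the parameters of $W$, and $H_j,\theta_j,\psi_j$ for those of $W_j$. We use the standard inequalities
\[
4p(1-p)\le h(p)\le2\sqrt{p(1-p)},\qquad \tfrac12(1-2p)^2\le1-h(p)\le|1-2p| .
\]
Applied to the posterior of $U_j$, they have two consequences.
\begin{itemize}
\item[(F1)] If $X^\ell$ can be guessed from $(U^{j-1},Y^\ell)$ with error probability $q$, then $H_j\le2\sqrt q$.
\item[(F2)] $1-H_j\le E_j$, where $E_j\triangleq\E\sum_{u\in\{0,1\}^j}\bigl|\Pp\{U^j=u|Y^\ell\}-2^{-j}\bigr|$.
\end{itemize}

\subsection{Random Kernels}

Let $G$ be a uniformly random invertible matrix. For $x\ne x'$, the vector $(x-x')G$ is uniform over the nonzero vectors. So $xG$ and $x'G$ agree in their first $j$ coordinates with probability at most $2^{-j}$.

The variable $\imath=-\log P(X^\ell|Y^\ell)$ has mean $\ell H$. It is a sum of $\ell$ independent nonnegative terms $\imath_i$, each with $\E2^{\imath_i/2}\le\sqrt2$. Put $d=d_j=|j-\ell H|\le\ell$. Bernstein's inequality for subexponential variables gives an absolute constant $c>0$ such that
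\[
\eta\triangleq\Pp\{|\imath-\ell H|\ge d/2\}\le2\cdot2^{-cd^2/\ell}.
\]

Suppose $j\ge\ell H$. To guess $X^\ell$, look for a unique word $x$ that is consistent with $U^{j-1}$ and has $-\log P(x|Y^\ell)\le\ell H+d/2$. At most $2^{\ell H+d/2}$ words meet the latter condition. Averaged over $G$, the error probability is therefore at most $\eta+2^{1-d/2}$. By (F1) and concavity,
\[
\E_GH_j\le2\sqrt{\eta+2^{1-d/2}} .
\]

Suppose $j<\ell H$. For each $y^\ell$, let $P'$ be the restriction of $P(\cdot|y^\ell)$ to the words of probability at most $2^{-\ell H+d/2}$, and let $|P'|$ be its total mass. The collision bound gives
\[
\E_G\sum_u\bigl(P'\{U^j=u\}-2^{-j}|P'|\bigr)^2\le\sum_xP'(x)^2\le2^{-\ell H+d/2}.
\]
The discarded mass has mean at most $\eta$. By the Cauchy--Schwarz inequality and (F2),
\[
\E_G(1-H_j)\le\E_GE_j\le2\eta+2^{-d/4}.
\]

Since $d\ge d^2/\ell$, both cases give $\E_G\theta_j\le C\,2^{-c'd_j^2/\ell}$ with absolute constants $C,c'>0$. If $\E_G\theta_j\le2^{-x}$ with $x>0$, then Markov's inequality at the level $2^{-x/2}$ gives $\E_G\psi_j\le2/x+2^{-x/2}\le4/x$. Together with $\psi_j\le1$, this shows that
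\begin{equation}\label{eq:psi}
\E_G\psi_j=\mathcal{O}\Bigl(\frac{\ell}{\ell+d_j^2}\Bigr).
\end{equation}
By \eqref{eq:psi} and concavity,
\[
\E_G\sum_j\psi_j^{1/4}=\mathcal{O}\Bigl(\ell^{1/4}\sum_j(1+d_j^2)^{-1/4}\Bigr)=\mathcal{O}(\ell^{3/4}),
\]
which proves (b). Also $\E_G\sum_j\psi_j=\mathcal{O}(\sqrt\ell)$. If $\theta>\ell^{-8}$, then $\psi>1/(8\log\ell)$, and (a) follows in this case.

\subsection{Nearly Polarized Sources}

It remains to prove (a) when $\theta\le\ell^{-8}$. For any kernel, the chain rule gives $\theta_j\le\ell\theta\le\theta^{7/8}$. Hence $\psi_j\le\frac87\psi$ for all $j$.

Let $D=\lceil\sqrt\ell\rceil$ and $r=\min\{\ell,\lceil D\log(\ell+1)\rceil\}$. There are fewer than $(\ell+1)^D$ nonzero words of weight at most $D$. By the Gilbert--Varshamov argument, some linear code $\mathcal C\subseteq\mathbb F_2^\ell$ of dimension $\ell-r$ contains none of them. Since $\ell\sqrt\theta\le\theta^{3/8}\le\frac18$, we have
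\[
\Sigma\triangleq\sum_{z\in\mathcal C\setminus\{0\}}\theta^{|z|/2}\le\sum_{w>D}(\ell\sqrt\theta)^w\le2\theta^{3(D+1)/8},
\]
where $|z|$ is the Hamming weight. Let $p=P_{X|Y}(1|Y)$.

If $H=\theta$, let the first $r$ columns of $G$ be a basis of $\mathcal C^\perp$. Then $U^r$ determines $X^\ell$ modulo $\mathcal C$. A given competitor $X^\ell+z$ is at least as likely as $X^\ell$, given $Y^\ell$, with probability at most $(2\,\E\sqrt{p(1-p)})^{|z|}\le\theta^{|z|/2}$. By the union bound and (F1), $H_j\le2\sqrt\Sigma$ for all $j>r$.

If $1-H=\theta$, let the first $\ell-r$ columns of $G$ be a basis of $\mathcal C$. Given $Y^\ell$, the Fourier coefficient of $X^\ell$ at $z$ is $\prod_{i:z_i=1}(1-2p_i)$. Moreover, $\E(1-2p)^2\le2\theta\le\sqrt\theta$. Parseval's identity and the Cauchy--Schwarz inequality give $E_j^2\le\Sigma$ for all $j\le\ell-r$. By (F2), $1-H_j\le\sqrt\Sigma$ for these $j$.

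In either case, $\ell-r$ of the children satisfy $\theta_j\le2\sqrt\Sigma\le\theta^{D/16}$, where the last step uses $\theta\le2^{-8}$. These children have $\psi_j\le16\psi/D$. Therefore
\[
\sum_j\psi_j\le\Bigl(\frac{8r}7+\frac{16\ell}D\Bigr)\psi=\mathcal{O}(\sqrt\ell\log\ell)\,\psi,
\]
which completes the proof of (a).\hfill$\square$

\section{Proof of Lemma~\ref{lem:syn}}\label{app:syn}

This is the expander code of Sipser and Spielman~\cite{ss}. We include the proof because the constants must be uniform in $\tau/N$.

Let $M=\lceil256\sqrt{N\tau}\rceil$. If $M\ge N$, take $\sigma$ to be the identity. Otherwise $2\tau\le N/2$. Choose eight independent uniformly random partitions of $[N]$, each into $M$ classes whose sizes differ by at most one. Every class has at most $2N/M$ elements. Let $\sigma(x)$ list the $8M$ parities of $x$ over the classes.

Fix a set of $s\le2\tau$ positions, and reveal its $8s$ class memberships one at a time. Each falls into an already occupied class with conditional probability at most $s(2N/M)/(N-s)\le4s/M$. The probability that some set of size $s$ has $2s$ or more such repeats is at most
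\[
(eN/s)^s\,2^{8s}\,(4s/M)^{2s}=\bigl(4096\,eNs/M^2\bigr)^s\le(e/8)^s .
\]
The sum over $s\ge1$ is less than $1$. We can therefore fix partitions in which every set of $1\le s\le2\tau$ positions meets more than $6s$ classes. More than $4s$ of those classes contain exactly one position of the set.

The decoder compares the parities of its current word with $\sigma(x)$. It repeatedly flips a position that lies in at least five violated classes, and it stops when there is none or after $8\tau$ flips. Suppose that it starts within distance $\tau$ of $x$. Initially at most $8\tau$ classes are violated, and every flip reduces this number. The distance from $x$ never reaches $2\tau$, since more than $8\tau$ classes would then be violated. At any distance $1\le s<2\tau$, more than $4s$ classes are violated, so some erroneous position can be flipped. Hence the decoder ends at $x$.

Maintain the number of violated classes at each position, together with a list of the positions that can be flipped. Initialization costs $\mathcal{O}(N)$, and each flip costs $\mathcal{O}(N/M)$. The total is $\mathcal{O}(N+\tau N/M)=\mathcal{O}(N)$.\hfill$\square$

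\begin{thebibliography}{99}
\bibitem{cover} T. M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 18, 1972.
\bibitem{marton} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{egk} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{hll} M. Huang, Y. Liu, and Y. Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{gag} N. Goela, E. Abbe, and M. Gastpar, ``Polar codes for broadcast channels,'' arXiv preprint, Jan. 2013; \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{mhsu} M. Mondelli, S. H. Hassani, I. Sason, and R. Urbanke, ``Achieving Marton's region for broadcast channels using polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015; arXiv:1401.6060.
\bibitem{hu} S. H. Hassani and R. Urbanke, ``Universal polar codes,'' arXiv:1307.7223, 2013.
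\bibitem{arikan} E. Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{gx} V. Guruswami and P. Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' arXiv:1304.4321, 2013.
\bibitem{fhmv} A. Fazeli, S. H. Hassani, M. Mondelli, and A. Vardy, ``Binary linear codes with optimal scaling: Polar codes with large kernels,'' arXiv:1711.01339, 2017.
\bibitem{gry} V. Guruswami, A. Riazanov, and M. Ye, ``Ar{\i}kan meets Shannon: Polar codes with near-optimal convergence to channel capacity,'' arXiv:1911.03858, 2019.
\bibitem{wd} H.-P. Wang and I. Duursma, ``Polar codes' simplicity, random codes' durability,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:1912.08995.
\bibitem{wdprune} H.-P. Wang and I. Duursma, ``Log-logarithmic time pruned polar coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:1905.13340.
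\bibitem{wang} H.-P. Wang, \emph{Complexity and Second Moment of the Mathematical Theory of Communication}, Ph.D. dissertation, Univ. of Illinois, 2021; arXiv:2107.06420.
\bibitem{gi} V. Guruswami and P. Indyk, ``Linear-time encodable/decodable codes with near-optimal rate,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{wl} Z. Wang and J. Luo, ``Approaching Blokh--Zyablov error exponent with linear-time encodable/decodable codes,'' arXiv:0808.3756, 2008.
\bibitem{psu} H. D. Pfister, I. Sason, and R. Urbanke, ``Capacity-achieving ensembles for the binary erasure channel with bounded complexity,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{hy} J. Honda and H. Yamamoto, ``Polar coding without alphabet extension for asymmetric models,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{bz} E. L. Blokh and V. V. Zyablov, ``Coding of generalized concatenated codes,'' \emph{Probl. Peredachi Inf.}, vol. 10, 1974.
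\bibitem{ss} M. Sipser and D. A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.
\bibitem{four} V. L. Arlazarov, E. A. Dinic, M. A. Kronrod, and I. A. Faradzhev, ``On economical construction of the transitive closure of a directed graph,'' \emph{Dokl. Akad. Nauk SSSR}, vol. 194, 1970.
\bibitem{bm} G. B\"ocherer and R. Mathar, ``Operating LDPC codes with zero shaping gap,'' arXiv:1106.1944, 2011.
\bibitem{mhu} M. Mondelli, S. H. Hassani, and R. Urbanke, ``How to achieve the capacity of asymmetric channels,'' arXiv:1406.7373, 2014.
\bibitem{spielman} D. A. Spielman, ``Linear-time encodable and decodable error-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.
\bibitem{aw} Y. Altu\u{g} and A. B. Wagner, ``Moderate deviations in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014; arXiv:1208.1924.
\bibitem{pv} Y. Polyanskiy and S. Verd\'u, ``Channel dispersion and moderate deviations limits for memoryless channels,'' in \emph{Proc. Allerton Conf.}, 2010.
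\bibitem{edmonds} J. Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.
\end{thebibliography}

\end{document}
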